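# Riesz transforms on the maximal Hardy space of Lie groups of exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjögren and Vallarino proved that the Riesz transforms $X_i\Delta^{-1/2}$ and $X_i\Delta^{-1}X_j$ on $\mathbb R^2\rtimes\mathbb R$ map the atomic Hardy space into $L^1$. On every $ax+b$ group we replace the atomic space by the strictly larger space defined by the radial Poisson maximal function. We show that this space equals the heat maximal Hardy space and is strictly contained in the Riesz Hardy space. On an arbitrary connected noncompact Lie group, the first-order maximal-function bound holds if and only if the heat kernel satisfies $\|\nabla h_s\|_1\lesssim s^{-1/2}$.

## 1. Introduction

Let $G$ be a connected noncompact Lie group with right Haar measure $dx$. Let $X_0,\dots,X_n$ be left-invariant vector fields generating its Lie algebra. Put
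$$\nabla=(X_j)_j,\qquad \Delta=-\sum X_j^2,\qquad \mathcal R=(\mathcal R_j)_j=\nabla\Delta^{-1/2}.$$
The semigroups $H_s=e^{-s\Delta}$ and $P_t=e^{-t\sqrt\Delta}$ have convolution kernels $h_s$ and $p_t$. Set
$$M_hf=\sup_{s>0}|H_sf|,\qquad Mf=\sup_{t>0}|P_tf|.$$
The spaces $H^1_h$ and $H^1_P$ consist of the $f\in L^1$ with finite norm $\|M_hf\|_1$ and $\|Mf\|_1$, respectively. Subordination gives $|f|\le Mf\le M_hf$.

The main example is the $ax+b$ group $G_n=\mathbb R^n\rtimes\mathbb R$, with measure $dx\,du$ and fields $X_0=\partial_u$, $X_j=e^u\partial_{x_j}$. There $\mathcal R$ is of weak type $(1,1)$ [HS], so
$$H^1_{\rm Riesz}=\{f\in L^1:\mathcal Rf\in L^1\}$$
is a Banach space with the graph norm. We write $H^1_{\rm at}$ for the atomic space of [SV08, V09].

### Previous results

* On $G_2$, Sjögren and Vallarino [SV08] proved that $\mathcal R_i$ and $T_{ij}=X_i\Delta^{-1}X_j$ map $H^1_{\rm at}$ into $L^1$, whereas $\Delta^{-1/2}X_i$, $\Delta^{-1}X_iX_j$ and $X_iX_j\Delta^{-1}$ do not.
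* Martini and Vallarino [MV] extended the positive results to $N\rtimes\mathbb R$ with $N$ stratified. Bernardelli and Liu [BL] recently proved $\mathcal R:H^1_{\rm at}\to L^1$ on Damek–Ricci spaces. For $L^p$ bounds see [M, MP, LM].
* On $G_2$ one has $H^1_{\rm at}\subsetneq H^1_h$ [SV12] and $H^1_{\rm at}\subsetneq H^1_{\rm Riesz}$ [SV25]. In a direction not pursued here, [SV25] also shows that $\mathcal R_1,\mathcal R_2$ preserve $H^1_{\rm at}$.

All these Hardy space bounds have an atomic space as their domain. To my knowledge, no inclusion between a maximal Hardy space and $H^1_{\rm Riesz}$ was known on these groups, nor was it known whether $H^1_h=H^1_P$.

### New results

**Theorem A.** *For any $G$ and $\Delta$ as above, the following are equivalent.*

(a) $\|\nabla h_s\|_1\lesssim s^{-1/2}$ *for all $s>0$.*

(b) $\|\nabla p_t\|_1\lesssim t^{-1}$ *for all $t>0$.*

(c) $\|\nabla\Delta^{-1/2}f\|_1\lesssim\|Mf\|_1$ *for all $f\in H^1_P\cap L^2$.*

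*If they hold, then $\mathcal R$ extends uniquely to a bounded operator $H^1_P\to L^1$, and $H^1_h=H^1_P$ with equivalent norms.*

Condition (a) is known on $G_n$ [HS], on $N\rtimes\mathbb R$ [MOV], and on Damek–Ricci spaces [V07, LM]. In each case $H^1_{\rm at}\subset H^1_P$ (Section 6), so Theorem A contains the first-order $H^1_{\rm at}\to L^1$ bounds of [SV08, MV, BL].

**Theorem B.** *On $G_n$, for every $n\ge1$, all the $\mathcal R_i$ and $T_{ij}$ are bounded from $H^1_P$ to $L^1$, and*
$$H^1_{\rm at}\subsetneq H^1_h=H^1_P\subsetneq H^1_{\rm Riesz}.$$

The first strict inclusion is that of [SV12], whose example works for every $n$. The rest is new. Thus one half of the Fefferman–Stein equivalence [FS] between maximal functions and Riesz transforms holds on $G_n$, and the other half fails. The equality $H^1_h=H^1_P$ is false for the Laplace–Beltrami operator on Damek–Ricci spaces [MMVV].

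The main tool is Lemma 4.1. It dominates $|P_tf|$ by a monotone family of functions whose oscillations are summable over all scales, and it replaces both doubling and atomic decompositions.

## 2. Preliminaries

Write $|y|$ for the Carnot–Carathéodory distance from $y$ to the identity, and $f*k(x)=\int f(xy^{-1})k(y)\,dy$. We use the following standard facts [VSC, St].

* $H_s$ is a symmetric Markov semigroup, strongly continuous on $L^1$. Its kernel and all left-invariant derivatives of the kernel lie in $L^1\cap L^2$. The kernel $p_t$ is smooth and $\partial_t^2p_t=\Delta p_t$.
* $\Delta$ is injective on $L^2$, and $\mathcal R$ is an $L^2$-isometry.
* $M_h$ is bounded on $L^2$, and $M$ is of weak type $(1,1)$.
* $\|f*k\|_p\le\|f\|_p\|k\|_1$ and $\|g(\cdot\,y)-g\|_p\le|y|\,\|\nabla g\|_p$ for $1\le p\le\infty$.

We have $P_t=\int_0^\infty\eta_t(s)H_s\,ds$, where $\eta_t(s)=te^{-t^2/4s}/(2\sqrt\pi s^{3/2})$. The form of $\eta_t$ gives
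$$p_{t+r}\le(1+r/t)\,p_t\quad(r\ge0),\qquad |\partial_\sigma p_\sigma|\lesssim t^{-1}p_{t/2}\quad(\sigma\ge t).\tag{2.1}$$
Put $Q_t=t\sqrt\Delta P_t=-t\partial_tP_t$. By (2.1) and the spectral theorem, respectively,
$$MQ_tf\lesssim P_{t/2}|f|,\qquad Q_t=\int_0^\infty\frac{t\,e^{-t^2/4s}}{\sqrt{\pi s}}\,\Delta H_s\,ds.\tag{2.2}$$

Fix $\varepsilon=1/10$. For $Tf=f*k$, with $k$ possibly vector-valued, define
$$[T]_t=[k]_t=\int|k(y)|\,(1+|y|/t)^\varepsilon\,dy.$$
Then $[ST]_t\le[S]_t[T]_t$ and $[T]_t\le\max(1,r/t)^\varepsilon[T]_r$. For scalar kernels, $[T^*]_t=[T]_t$.

**Lemma 2.1.** *$H^1_P\cap L^2$ is dense in $H^1_P$.*

*Proof.* Let $f\in H^1_P$. By the weak type estimate, $M(f-P_af)\to0$ in measure as $a\to0$. Splitting $f$ into an $L^2$ function and a function of small $L^1$ norm shows that $MP_bf\to0$ in measure as $b\to\infty$. Both functions are dominated by $2Mf$. Hence $(P_a-P_b)f\to f$ in $H^1_P$.

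By (2.2), $P_a-P_b=\int_a^bQ_t\,dt/t$ is bounded from $L^1$ to $H^1_P$. It remains to approximate $f$ in $L^1$ by functions in $L^1\cap L^2$. ∎

Whenever $\mathcal R$ is of weak type $(1,1)$, the extension in Theorem A therefore agrees with the usual extension to $L^1$.

## 3. Consequences of condition (b)

In Sections 3 and 4 we assume (b).

**Proposition 3.1.** *Uniformly in $s,t>0$,*
$$[H_s]_{\sqrt s}+s^{1/2}[\nabla H_s]_{\sqrt s}+s[\Delta H_s]_{\sqrt s}+s^2[\Delta^2H_s]_{\sqrt s}\lesssim1,\qquad [P_t]_t+t[\nabla P_t]_t\lesssim1.$$
*In particular, (a) holds.*

*Proof.* **Step 1: tails.** Let $\omega_R(y)=\min(1,|y|/R)$. We claim that
$$\int\omega_R\,p_t+\int\omega_R\,h_{t^2}\lesssim(t/R)^{1/2}.\tag{3.1}$$
We may assume $t\le R$. The function $u(t)=\int\omega_Rp_t$ satisfies $u(0+)=0$ and, by (2.1), $|u'(R)|\lesssim1/R$. Since $1-\omega_R$ is Lipschitz with compact support,
$$|u''(t)|=\Big|\int\nabla\omega_R\cdot\nabla p_t\Big|\lesssim\frac1{Rt}.$$
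Integrating twice gives $u(t)\lesssim(t/R)(1+\log(R/t))\lesssim(t/R)^{1/2}$.

Put $v(s)=\int\omega_Rh_s$. From $\omega_R(y)\le\omega_R(yz)+\omega_R(z)$ we get $v(s)\le v(s+\sigma)+v(\sigma)$. Averaging over $\sigma\in[s,2s]$ and using subordination gives $v(s)\le s^{-1}\int_s^{3s}v\lesssim u(\sqrt s)$. This proves (3.1).

**Step 2: a multiplicative inequality.** Let $\mathcal D$ be the domain of $\Delta$ on $L^1$. It contains every smooth $g$ with $g,\Delta g\in L^1\cap L^2$.

For $g\in\mathcal D$, the derivative of $\sigma\mapsto(P_\sigma+Q_\sigma)g$ is $-\sigma P_\sigma\Delta g$. Also $Q_\sigma g\to0$ in $L^1$ as $\sigma\to0$, by subordination and $\int\partial_t\eta_t\,ds=0$. Hence
$$g=P_rg+2P_{r/2}Q_{r/2}g+\int_0^r\sigma P_\sigma\Delta g\,d\sigma.$$
By (b), $\|\nabla g\|_1\lesssim r^{-1}\|g\|_1+r\|\Delta g\|_1$ for every $r>0$. Thus
$$\|\nabla g\|_1\lesssim\|g\|_1^{1/2}\|\Delta g\|_1^{1/2}.\tag{3.2}$$

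**Step 3: analyticity on $L^1$.** We show that, for some $c>0$,
$$\|(\Delta+i\tau)g\|_1\ge c|\tau|\,\|g\|_1\qquad(\tau\in\mathbb R\setminus\{0\},\ g\in\mathcal D).\tag{3.3}$$
Suppose $\|g\|_1=1$ and $\|(\Delta+i\tau)g\|_1=\beta|\tau|$ with $\beta\le1$. By (3.2), $\|\nabla g\|_1\lesssim|\tau|^{1/2}$.

Put $s=\delta/|\tau|$, where $0<\delta<1$. Let $\mu$ be the image of $h_s(y)\,dx\,dy$ under $(x,y)\mapsto(x,x')=(x,xy^{-1})$. This measure is symmetric and has marginals $dx$. By (3.1) with $R=|\tau|^{-1/2}$, we have $\iint|g(x)-g(x')|\,d\mu\lesssim\delta^{1/4}$. Fix $\delta$, independently of $g$ and $\tau$, so small that
$$\iint\min(|g(x)|,|g(x')|)\,d\mu\ge\tfrac12.$$

Write $g=|g|e^{i\theta}$ and $\alpha=\theta(x')-\theta(x)$. Differentiating $e^{-i\tau s}H_sg$ in $s$ shows that $\|e^{-i\tau s}H_sg-g\|_1\le\beta\delta$. Integrating against $e^{-i\theta}$ gives
$$\iint|g(x')|\,\big(1-\cos(\alpha-\tau s)\big)\,d\mu\le\beta\delta.$$
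By symmetry, the same holds with $|g(x)|$ and $\cos(\alpha+\tau s)$. Add the two inequalities and use
$$2-\cos(\alpha-\tau s)-\cos(\alpha+\tau s)\ge2(1-\cos\delta).$$
We obtain $1-\cos\delta\le2\beta\delta$, which proves (3.3).

For $r>0$, contractivity of $H_s$ and (3.3) give
$$\|(r+i\tau+\Delta)g\|_1\ge\max(r,c|\tau|-r)\|g\|_1\ge\tfrac c2|\tau|\,\|g\|_1.$$
For a bounded semigroup, this resolvent bound is equivalent to $\sup_ss\|\Delta H_s\|_{1\to1}<\infty$ [EN, Theorem II.4.6]. Thus $\|\Delta h_s\|_1\lesssim1/s$, and (3.2) gives (a).

**Step 4: tails of the gradient.** For $R\ge t$ put $\gamma=(t/R)^{1/4}$ and $\chi=H_{tR}\,\omega_R$. Steps 1 and 3 give
$$0\le\chi\le1,\qquad|\chi-\omega_R|\lesssim\gamma,\qquad|\nabla\chi|\lesssim\gamma^2/t,\qquad|\Delta\chi|\lesssim t^{-2}.$$
So $g=\chi h_{t^2}$ satisfies $\|g\|_1\lesssim\gamma$ and $\|\Delta g\|_1\lesssim t^{-2}$. By (3.2),
$$t\int\omega_R|\nabla h_{t^2}|\lesssim\gamma+t\|\nabla g\|_1+t\|\nabla\chi\|_\infty\lesssim(t/R)^{1/8}.$$
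Use this estimate and (3.1) with $R=2^jt$, $j\ge0$, and sum over dyadic annuli. Since $\varepsilon<1/8$, this gives the bounds for $H_s$, $\nabla H_s$ and $P_t$. The other bounds follow from subordination and the identities
$$\Delta H_{2s}=\sum_j(X_jH_s)^*(X_jH_s),\qquad\Delta^2H_{2s}=(\Delta H_s)^2.\qquad∎$$

## 4. A regular majorant and a square function estimate

Let $f\in H^1_P$ be real. Fix $t_0>0$ and an integer $N\ge1$, and put
$$t_i=2^it_0,\qquad F_i=P_{t_i}f,\qquad g_i=F_i-F_{i+1}.$$
Note that $F_{i+1}=P_{t_i}F_i$. All constants below are independent of $t_0$ and $N$. Define
$$\operatorname{osc}(k,W)=\iint|k(y)|\,|W(xy^{-1})-W(x)|\,dx\,dy.$$

**Lemma 4.1.** *There are functions $W_0\ge W_1\ge\dots\ge W_N\ge0$ such that*
$$|F_i|\le W_i,\qquad P_{t_i}W_i\le3W_i,\qquad\|W_0\|_1\le6\|Mf\|_1,$$
*and, for all kernels $k_i$ with $[k_i]_{t_i}\le B$,*
$$\sum_{i=0}^N\operatorname{osc}(k_i,W_i)\lesssim B\,\|Mf\|_1.\tag{4.1}$$

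*Proof.* Let $c_0=1$ and $c_m=(1+2^{-m})c_{m-1}$, so that $c_m<3$. Starting with $w_{N+1}=0$, define for $i=N,N-1,\dots,-1$
$$\nu_i=(|F_i|-w_{i+1})_+,\qquad w_i=\sum_{j=i}^Nc_{j-i}P_{t_j}\nu_j.$$
Clearly $w_i\ge w_{i+1}$. By (2.1), $P_{t_i}P_{t_j}\nu_j\le(1+2^{i-j})P_{t_j}\nu_j$. The choice of $c_m$ therefore gives
$$|F_{i+1}|\le P_{t_i}|F_i|\le P_{t_i}(w_{i+1}+\nu_i)\le w_i.\tag{4.2}$$

Let $m_i=\max_{i\le j\le N}|F_j|$, with $m_i=0$ for $i>N$. By (4.2) and monotonicity, $w_{i+1}\ge m_{i+2}$. Hence $\nu_i\le m_i-m_{i+2}$, and
$$\sum_i\nu_i\le2Mf.\tag{4.3}$$

Set $W_i=w_{i-1}$. The first three assertions follow from (4.2), (2.1) and (4.3), respectively. By (b),
$$\|(P_{t_j}\nu_j)(\cdot\,y^{-1})-P_{t_j}\nu_j\|_1\lesssim\min(1,|y|/t_j)\,\|\nu_j\|_1\le2^{\varepsilon(i-j)}(|y|/t_i)^\varepsilon\|\nu_j\|_1.$$
So the sum in (4.1) is at most a constant times
$$B\sum_j\|\nu_j\|_1\sum_{i\le j+1}2^{\varepsilon(i-j)}\lesssim B\|Mf\|_1.\qquad∎$$

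**Lemma 4.2.** *With the convention $0/0=0$,*
$$\sum_{i=0}^{N-1}\int\frac{g_i^2}{W_i}\lesssim\|Mf\|_1.$$

*Proof.* Fix $i$ and write $P=P_{t_i}$, $W=W_i$ and $O_i=\operatorname{osc}(p_{t_i},W_i)$. Put $a=F_i/\sqrt W$ and $b=F_{i+1}/\sqrt W$. Then
$$|a|,|b|\le\sqrt W,\qquad|Pa|\le\sqrt{PW}\le2\sqrt W,$$
so these functions lie in $L^2$. Since $b\sqrt W=P(a\sqrt W)$,
$$\sqrt{W(x)}\,(Pa-b)(x)=\int p_{t_i}(y)\,a(xy^{-1})\Big(\sqrt{W(x)}-\sqrt{W(xy^{-1})}\Big)dy.$$
The inequality $\sqrt v\,|\sqrt u-\sqrt v|\le|u-v|$ now gives $\int\sqrt W\,|Pa-b|\le O_i$.

The operator $P-P^2$ is nonnegative on $L^2$. Therefore
$$\langle a-b,b\rangle=\langle a-Pa,Pa\rangle+\langle b-Pa,\,a-b-Pa\rangle\ge-4O_i,$$
and so
$$\int\frac{g_i^2}{W_i}=\|a\|_2^2-\|b\|_2^2-2\langle a-b,b\rangle\le\|a\|_2^2-\|b\|_2^2+8O_i.$$

Put $I_i=\int F_i^2/W_i=\|a\|_2^2$. Since $|F_{i+1}|\le W_{i+1}\le W_i$,
$$\|b\|_2^2\ge I_{i+1}-\int(W_i-W_{i+1}).$$
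Summing in $i$ gives the bound $I_0+\|W_0\|_1+8\sum O_i$. Here $I_0\le\|W_0\|_1$, and (4.1) applies because $[p_t]_t\lesssim1$. ∎

## 5. Proof of Theorem A

The next proof uses a splitting by level sets, as in the theory of tent spaces [CMS]. Large jumps of the majorant are estimated directly in $L^1$, in the spirit of Davis's martingale decomposition [D].

**Proposition 5.1.** *Assume (b). Let $\mathfrak B$ be a finite-dimensional normed space, and let $T:L^2\to L^2(G;\mathfrak B)$ be a left-invariant linear operator of norm at most $B$. Suppose that*
$$\sup_t\,[TQ_t]_t\le B\qquad\text{or}\qquad\sup_s\,s[T\Delta H_s]_{\sqrt s}\le B.$$
*Then $\|Tf\|_1\le CB\|Mf\|_1$ for $f\in H^1_P\cap L^2$, with $C$ independent of $\mathfrak B$.*

*Proof.* By (2.2), the second hypothesis implies
$$[TQ_t]_t\lesssim B\int_0^\infty ts^{-3/2}e^{-t^2/4s}(1+\sqrt s/t)^\varepsilon ds\lesssim B.$$
So we assume the first hypothesis. We may also take $B=1$ and $f$ real.

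By the spectral theorem,
$$f=\lim_{m\to\infty}6\int_{2^{-m}}^{2^m}Q_t(P_t-P_{2t})f\,\frac{dt}t\qquad\text{in }L^2.$$
The integral equals $\int_1^2\sum_{i=0}^{N-1}Q_{t_i}g_i\,d\theta/\theta$, with $N=2m$ and $t_0=2^{-m}\theta$. By Fatou's lemma it suffices to prove
$$\Big\|\sum_{i=0}^{N-1}g_i*k_i\Big\|_1\lesssim\|Mf\|_1,\tag{5.1}$$
where $k_i$ is the kernel of $TQ_{t_i}$.

For $l\in\mathbb Z$ put
$$g_{i,l}=g_i\mathbf 1_{\{2^l<W_i\le2^{l+1}\}},\qquad\Omega_l=\{W_0>2^{l-1}\},\qquad V_l=\sum_ig_{i,l}*k_i.$$
Since $|g_i|\le2W_i$, the function in (5.1) is $\sum_lV_l$.

*On $\Omega_l$.* We have $\sup_{\lambda>0}\sum_i(t_i\lambda)^2e^{-2t_i\lambda}\lesssim1$. The spectral theorem and the $L^2$ bound for $T$ thus give $\|V_l\|_2^2\lesssim\sum_i\|g_{i,l}\|_2^2$. By Cauchy–Schwarz and Lemmas 4.1 and 4.2,
$$\begin{aligned}\sum_l\int_{\Omega_l}|V_l|&\lesssim\Big(\sum_l2^l|\Omega_l|\Big)^{1/2}\Big(\sum_{i,l}2^{-l}\|g_{i,l}\|_2^2\Big)^{1/2}\\&\lesssim\|W_0\|_1^{1/2}\Big(\sum_i\int\frac{g_i^2}{W_i}\Big)^{1/2}\lesssim\|Mf\|_1.\end{aligned}$$

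*Off $\Omega_l$.* Suppose $x\notin\Omega_l$ and $g_{i,l}(x')\ne0$. Then $W_i(x)\le W_0(x)\le2^{l-1}<W_i(x')/2$, so
$$|g_{i,l}(x')|\le2W_i(x')\le4|W_i(x')-W_i(x)|.$$
For given $i$ and $x'$, at most one $l$ has $g_{i,l}(x')\ne0$. Hence, by (4.1),
$$\sum_l\int_{G\setminus\Omega_l}|V_l|\le4\sum_i\operatorname{osc}(k_i,W_i)\lesssim\|Mf\|_1.$$
This proves (5.1). ∎

*Proof of Theorem A.* Subordination gives (a)⇒(b), and Proposition 3.1 gives the converse. Since $\mathcal RQ_t=t\nabla P_t$, Propositions 3.1 and 5.1 give (b)⇒(c).

If (c) holds, then (2.2) gives
$$\|t\nabla P_tf\|_1\lesssim\|MQ_tf\|_1\lesssim\|f\|_1\qquad(f\in C_c^\infty).$$
Letting $f$ run through an approximate identity gives (b).

Now assume these conditions. Lemma 2.1 provides the extension of $\mathcal R$. For a finite set $S\subset(0,\infty)$, let $Tf=(H_\sigma f)_{\sigma\in S}$, with values in $\ell^\infty(S)$. Its $L^2$ norm is bounded independently of $S$. Moreover,
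$$\max_{\sigma\in S}|\Delta h_{s+\sigma}|\le|\Delta h_s|+\int_s^\infty|\Delta^2h_v|\,dv.$$
Proposition 3.1 therefore gives
$$[T\Delta H_s]_{\sqrt s}\lesssim s^{-1}+\int_s^\infty(v/s)^{\varepsilon/2}v^{-2}dv\lesssim s^{-1}.$$
Apply Proposition 5.1 and Lemma 2.1, and let $S$ increase to a dense set. This yields $\|M_hf\|_1\lesssim\|Mf\|_1$ for all $f\in H^1_P$. ∎

## 6. Atoms and second-order transforms

### The inclusion $H^1_{\rm at}\subset H^1_P$

In [SV08, V09, MV, BL], an atom $a$ has integral zero, is supported in an admissible set $E$, and satisfies $\|a\|_2\le|E|^{-1/2}$. For some $r>0$ we have $\operatorname{diam}E\lesssim r$, and the $r$-neighbourhood $E^*$ satisfies $|E^*|\lesssim|E|$.

For every $f\in L^1$, (2.1) gives
$$\sup_{t\le r}|P_tf|\le2\sum_{j\ge1}P_{2^{-j}r}|f|,\qquad\Big\|\sup_{t\ge r}|P_tf|\Big\|_1\le3\sum_{j\ge-1}\|P_{2^jr}f\|_1.\tag{6.1}$$
The second bound uses $|P_tf|\le3P_\sigma|P_\sigma f|$ for $2\sigma\le t\le4\sigma$.

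The function $\sup_{t\le r}|P_ta|$ has bounded integral over $E^*$, by the $L^2$ estimate. It has bounded integral off $E^*$, by (6.1) and (3.1). Neither bound uses cancellation.

If $\int f=0$, duality and $\|\nabla P_t\varphi\|_\infty\lesssim t^{-1}\|\varphi\|_\infty$ give
$$\|P_tf\|_1\lesssim\min\big(1,\,t^{-1}\operatorname{diam}\operatorname{supp}f\big)\,\|f\|_1.\tag{6.2}$$
Together with (6.1), this proves $\|Ma\|_1\lesssim1$.

### Strictness on $G_n$

We use the example of [SV12]. Let $f_L$ be the indicator of $[0,1]^{n+1}$ minus its translate by a large $L$ in the variable $x_1$. Its support has diameter $O(\log L)$. Take $r=1$, apply the small-time bound to each indicator, and use (6.1) and (6.2) for large times. This gives $\|Mf_L\|_1\lesssim\log\log L$.

Admissible sets in $G_n$ are products of a cube and an interval, so integration in $u$ maps atoms to atoms of $H^1(\mathbb R^n)$. Pairing with $\log|x|\in\mathrm{BMO}(\mathbb R^n)$ gives $\|f_L\|_{H^1_{\rm at}}\gtrsim\log L$. By the open mapping theorem, $H^1_{\rm at}\ne H^1_P$.

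### Boundedness of $T_{ij}$ on $G_n$

We use two known facts. First, the kernel of $T_{ij}$ is integrable outside a compact set ([GS, Lemma 9]; see also [SV08, §7] and [MV]). Second, for all words $X^\alpha,X^\beta$ in the vector fields,
$$[X^\alpha H_sX^\beta]_{\sqrt s}\lesssim s^{-(|\alpha|+|\beta|)/2}\qquad(0<s\le1);\tag{6.3}$$
see [MV], restated in [MP, Proposition 2.2].

The operator
$$T^0=\int_0^1X_iH_sX_j\,ds=-\mathcal R_i(I-H_1)\mathcal R_j^*$$
is bounded on $L^2$. By (6.3) and $\int_0^1s^{\varepsilon/2-1}ds<\infty$, its kernel is integrable outside the unit ball.

The kernel of $T_{ij}-T^0$ is obtained by applying a differential operator to $V=\int_1^\infty h_s\,ds$. The function $V$ is dominated by the locally integrable kernel of $\Delta^{-1}$ and solves $\Delta V=h_1$, so it is smooth. Hence $T_{ij}-T^0$ has an integrable kernel and is bounded on $L^1$.

By Proposition 5.1 and Lemma 2.1, it remains to show $[T^0\Delta H_v]_{\sqrt v}\lesssim1/v$. Put $w=\min(v,1)$. For $w<s\le1$, (6.3) gives
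$$[X_iH_sX_j\Delta H_v]_{\sqrt v}\lesssim(s/v)^{\varepsilon/2}s^{-2},$$
and the integral of this over $(w,1]$ is $O(1/v)$.

For $s\le w$, write $X_iH_s=X_iH_w+\int_s^wX_iH_\sigma\Delta\,d\sigma$, and use
$$[X^\alpha\Delta H_v]_{\sqrt v}\le[X^\alpha H_{w/2}]_{\sqrt v}\,[\Delta H_{v-w/2}]_{\sqrt v}\lesssim w^{-|\alpha|/2}v^{-1}$$
with $|\alpha|=1$ and $|\alpha|=3$. We get $[X_iH_sX_j\Delta H_v]_{\sqrt v}\lesssim(wv)^{-1}$. Its integral over $(0,w]$ is again $O(1/v)$.

This proves all of Theorem B except $H^1_P\ne H^1_{\rm Riesz}$.

## 7. The Riesz Hardy space is strictly larger

Suppose that $H^1_{\rm Riesz}\subset H^1_P$ on $G_n$. For $U\in C_c^\infty$,
$$\sqrt\Delta\,U=\frac1{2\sqrt\pi}\int_0^\infty(U-H_sU)\,s^{-3/2}ds\in L^1\cap L^2.\tag{7.1}$$
The closed graph theorem then gives
$$\|M\sqrt\Delta\,U\|_1\le C\big(\|\sqrt\Delta\,U\|_1+\|\nabla U\|_1\big).\tag{7.2}$$
We deduce a martingale inequality from (7.2) and then disprove it. Encoding martingales by rapidly increasing frequencies is a device of Bourgain [B].

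### 7.1. Transference

Let $D$ be $-\partial_y^2$ on $(0,\infty)$ with the Dirichlet condition. Functions on $(0,\infty)$ are extended by zero unless stated otherwise. Let $d_1,\dots,d_N\in L^1(\mathbb T^N)$, where $d_k$ depends only on $\theta_1,\dots,\theta_k$ and has mean zero in $\theta_k$. Write $\mathbb E$ for the mean over $\mathbb T^N$, and put
$$(d\star\varphi)(y)=\sum_kd_k\,\varphi(y-k).$$

**Lemma 7.1.** *If (7.2) holds, then for all $\psi\in C_c^\infty(0,\infty)$,*
$$\mathbb E\int_{\mathbb R}\sup_t|d\star e^{-t\sqrt D}\sqrt D\psi|\le C\,\mathbb E\int_{\mathbb R}\big(|d\star\sqrt D\psi|+|d\star\psi'|\big).\tag{7.3}$$

*Proof.* It suffices to treat a finite set of $t$ and trigonometric polynomials $d_k$. Fix $0\le\chi\in C_c^\infty(\mathbb R^n)$ with integral $1$. Put $\theta^r(x)=(e^rx_1,\dots,e^{Nr}x_1)$ modulo $2\pi$, and
$$J_r\varphi(x,u)=r^{-1}\chi(x)\sum_kd_k(\theta^r(x))\,\varphi(-u/r-k).$$
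The maps $J_r:L^1(0,\infty)\to L^1(G_n)$ are uniformly bounded. We claim that, for fixed $s>0$ and $\varphi\in L^1(0,\infty)$,
$$\|H_{r^2s}J_r\varphi-J_re^{-sD}\varphi\|_1\to0\qquad(r\to\infty).\tag{7.4}$$

By linearity we may consider a single $k$ and replace $\chi\,d_k(\theta^r)$ by $a_r=\chi e^{i\lambda x_1}$, where $|\lambda|\asymp e^{kr}$ for large $r$. Let $\mathcal G_A=\exp(A\sum\partial_{x_j}^2)$ be the Euclidean heat semigroup. The diffusion generated by $\partial_u^2+e^{2u}\sum\partial_{x_j}^2$ is a Brownian motion in $u$ together with a time-changed independent Brownian motion in $x$. After rescaling, this gives
$$H_{r^2s}F(\cdot,-ry)=\mathbf E_y\big[\mathcal G_AF(\cdot,-rY_s)\big],\qquad A=r^2\int_0^se^{-2rY_\sigma}d\sigma,$$
where $Y$ is Brownian motion with generator $\partial_y^2$ started at $y$.

Let $m=\min_{[0,s]}Y$. Since $e^{-sD}$ is the semigroup of Brownian motion killed at $0$, the error in (7.4) is at most
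$$\int_{\mathbb R}\mathbf E_y\Big[|\varphi(Y_s-k)|\;\|\mathcal G_Aa_r-\mathbf 1_{\{m>k\}}a_r\|_{L^1(\mathbb R^n)}\Big]dy.$$
Along each path, $r^{-1}\log A\to-2m$.

* If $m>k$, then $\|\mathcal G_Aa_r-a_r\|_1\lesssim A\lambda^2\to0$.
* If $m<k$, the identity $i\lambda a_r=\partial_1a_r-e^{i\lambda x_1}\partial_1\chi$ gives $\|\mathcal G_Aa_r\|_1\lesssim|\lambda|^{-1}(1+A^{-1/2})\to0$.

The event $m=k$ is null, so dominated convergence proves (7.4). By subordination, we also have $\|P_{rt}J_r\varphi-J_re^{-t\sqrt D}\varphi\|_1\to0$.

Take $U_r=rJ_r\psi$. On the support of its $k$th term, $e^u\le e^{-(k+c)r}$ for some $c>0$. Hence $X_jU_r$ and $rX_j^2U_r$ tend to $0$ in $L^1$ for $j\ge1$, while $X_0U_r=-J_r\psi'$ and $rX_0^2U_r=J_r\psi''$. In particular, $\|(I-H_{r^2s})J_r\psi\|_1\lesssim\min(1,s)$.

By (7.1), (7.4) and dominated convergence,
$$\sqrt\Delta\,U_r-J_r\sqrt D\psi\to0,\qquad P_{rt}\sqrt\Delta\,U_r-J_re^{-t\sqrt D}\sqrt D\psi\to0\qquad\text{in }L^1.$$
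Finally, $\int\chi\,\Phi(\theta^r)\,dx\to\mathbb E\Phi$ for every continuous $\Phi$ on $\mathbb T^N$, as one checks on characters. Each $y$-integral in (7.3) is such a function $\Phi$. Apply (7.2) to $U_r$ and let $r\to\infty$. ∎

### 7.2. A special profile

We choose $\psi$ so that $\psi'$ and $\sqrt D\psi$ have the same main term $(\pi y)^{-1/2}$. For a large integer $N$ and $\operatorname{Re}\zeta\ge0$, $\zeta\ne0$, put
$$\Gamma(\zeta)=\sqrt{2/\pi}\,\big(\zeta^{-1/2}-(\zeta+N)^{-1/2}\big),\qquad K_t(y)=-\mathbf 1_{\{y>0\}}\operatorname{Im}\Gamma(t+iy).$$
Since $|\Gamma(\zeta)|\lesssim\min(|\zeta|^{-1/2},N|\zeta|^{-3/2})$, the function $\Gamma$ lies in the holomorphic Hardy space $H^1$ of the right half-plane. Hence the even function $g(y)=\operatorname{Re}\Gamma(iy)$ has integral zero, its Hilbert transform is the odd extension of $K_0$, and $K_t=e^{-t\sqrt D}K_0$.

Consider the norm $\|\varphi\|_*=\|(1+|y|)^{1/2}\varphi\|_{3/2}$, which dominates the $L^1$ norm. Since $\|g\|_*<\infty$ and $\int_0^\infty g=0$, there are $\psi_j\in C_c^\infty(0,\infty)$ with $\psi_j'\to g\mathbf 1_{\{y>0\}}$ in this norm.

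On functions of integral zero, the Hilbert transform is bounded from $\|\cdot\|_*$ to $L^1$, by the usual estimate for $H^1(\mathbb R)$ molecules [CW]. The odd extension of $\sqrt D\psi_j$ is the Hilbert transform of the even extension of $\psi_j'$. Thus $\sqrt D\psi_j\to K_0$ in $L^1$. Passing to the limit in (7.3), first for finitely many $t$, we get for real $d_k$
$$\mathbb E\int\sup_t|d\star K_t|\,dy\le2C\,\mathbb E\int\Big|\sum_{k<y}d_k\,\Gamma(i(y-k))\Big|\,dy.\tag{7.5}$$
This holds for martingale difference sequences of any finite length. It also holds for $d_0,\dots,d_N$ with $d_0=1$: multiply all terms by an independent random sign and shift the index.

### 7.3. The martingale

Define positive numbers $\kappa_k$ and $q_k$ by
$$\sum_{k\ge0}\kappa_kz^k=(1-z)^{-1/2},\qquad\sum_{k\ge1}q_kz^k=1-(1-z)^{1/2}.$$
Then $\sum q_k=1$, $\sum_{j>k}q_j=\kappa_k$, and $\kappa_k=(\pi k)^{-1/2}+O(k^{-3/2})$.

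Let $\xi_1,\dots,\xi_N$ be independent, each equal to $4N$ with probability $1/(4N)$ and to $0$ otherwise. Put $\xi_0=1$, and $\xi_k=1$ for $k>N$. Set $Z_0=d_0=1$ and, for $k\ge1$,
$$Z_k=\xi_k\sum_{j<k}q_{k-j}Z_j,\qquad d_k=(\xi_k-1)\sum_{j<k}q_{k-j}Z_j.$$
The $Z_k\ge0$ are the partition functions of a disordered pinning model (see [Gi]). The $d_k$ are martingale differences and vanish for $k>N$.

The generating functions satisfy $d(z)=(1-z)^{1/2}Z(z)$. Hence
$$Z_m=\sum_{k\le m}\kappa_{m-k}d_k,\qquad\sum_{k\le m}d_k=\sum_{k\le m}\kappa_{m-k}Z_k\ge0.$$
It follows that $\mathbb EZ_k=\kappa_k$, $\mathbb E|d_k|\le2\kappa_k$ and $\mathbb E|\sum_{k\le m}d_k|=1$. For any constants $\gamma_k$, summation by parts gives
$$\mathbb E\Big|\sum_{k\le m}d_k\gamma_k\Big|\le|\gamma_m|+\sum_{k<m}|\gamma_k-\gamma_{k+1}|.\tag{7.6}$$

**The right side of (7.5) is $O(\sqrt N)$.** Write $(\pi y)^{-1/2}=\kappa_{\lfloor y\rfloor}+\varrho(y)$, where $\varrho\in L^1(0,\infty)$. The first term of $\Gamma$ contributes
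$$(1-i)\sum_{k<y}d_k\,(\pi(y-k))^{-1/2}=(1-i)\big(Z_{\lfloor y\rfloor}+d\star\varrho(y)\big).$$
Its expected $L^1(0,2N)$ norm is $O(\sum_{k\le2N}\kappa_k)=O(\sqrt N)$. By (7.6), the contribution of the second term of $\Gamma$ has expected modulus $O(N^{-1/2})$ at each $y\in(0,2N)$.

For $y\ge2N$, use $|\Gamma(\zeta)|\lesssim N|\zeta|^{-3/2}$ and $|\Gamma'(\zeta)|\lesssim N|\zeta|^{-5/2}$ in (7.6). The expected modulus of the whole sum is then $O(Ny^{-3/2})$, whose integral over $y\ge2N$ is $O(\sqrt N)$.

**The left side of (7.5) is $\gtrsim\sqrt N\log N$.** Since $d_k=Z_k-\sum_{j<k}q_{k-j}Z_j$,
$$d\star K_t(y)=\sum_kZ_kL_t(y-k),\qquad L_t(y)=\sum_{j\ge1}q_j\big(K_t(y)-K_t(y-j)\big).$$
The function $L^*=\sup_t|L_t|$ vanishes for $y\le0$ and is finite off the integers.

For $y>0$,
$$K_0(y)\ge\pi^{-1/2}\big(y^{-1/2}-|N+iy|^{-1/2}\big)\ge0,$$
and so $K_0(y)\gtrsim y^{-1/2}$ for $y\le N/2$. The kernel of $e^{-t\sqrt D}$ is
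$$\frac{4tyy'}{\pi\,(t^2+(y-y')^2)(t^2+(y+y')^2)}.$$
Its logarithmic derivative in $y$ is at least $1/y-2/t$. Hence $K_t$ is nondecreasing on $(-\infty,t/2]$. Integrating over $y'\in[y/2,y]$ also gives $K_{2y}(y)\gtrsim y^{-1/2}$ for $y\le N/2$. All terms of $L_{2y}(y)$ are nonnegative, and keeping those with $j>y$ gives
$$L^*(y)\ge\kappa_{\lfloor y\rfloor}K_{2y}(y)\gtrsim1/y\qquad(1\le y\le N/2).\tag{7.7}$$

The events $A_k=\{\xi_k\ne0,\ \xi_{k+1}=\dots=\xi_N=0\}$, $0\le k\le N$, partition the probability space. Since $Z_k$ vanishes when $\xi_k=0$ and is independent of the later variables,
$$\mathbb E[Z_k\mathbf 1_{A_k}]=\big(1-\tfrac1{4N}\big)^{N-k}\kappa_k\ge\tfrac34\kappa_k.$$
Let $0<y<N$ be a noninteger. On $A_k$,
$$\sup_t|d\star K_t(y)|\ge Z_kL^*(y-k)-\sum_{j\ne k}Z_jL^*(y-j).$$
Integrating over $A_k$ and summing in $k$ gives
$$\mathbb E\sup_t|d\star K_t(y)|\ge\sum_{k=0}^NL^*(y-k)\,\mathbb E\big[Z_k(\mathbf 1_{A_k}-\mathbf 1_{A_k^c})\big]\ge\frac12\sum_{k=0}^N\kappa_kL^*(y-k).$$
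By (7.7), the integral of this over $(0,N)$ is at least a constant times
$$\sum_{k\le N/2}\kappa_k\int_1^{N/2}\frac{dy}y\gtrsim\sqrt N\log N.$$

The two estimates contradict (7.5) for large $N$. Hence $H^1_P\ne H^1_{\rm Riesz}$, and Theorem B is proved. ∎
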